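\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Global existence, scattering and instability for the Euler--Korteweg equations with zero sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study irrotational solutions of the Euler--Korteweg equations in $\R^3$ near a constant density $\rho^*$ with $P'(\rho^*)=0$. We solve the final data problem for all profiles in $H^{10}$ with one spatial weight, with no vanishing condition at zero frequency. For the Cauchy problem, we prove that all small data in a weighted energy space give global scattering solutions if and only if $P''(\rho^*)=0$. For any value of $P''(\rho^*)$, more localized data of size $\eps$ have lifespan at least $\exp(c\eps^{-2})$.
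\end{abstract}

\section{Introduction}
The subject of this paper is the compressible Euler--Korteweg system
\begin{equation}\label{EK}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\rho\nabla\big(\kappa(\rho)\Delta\rho+\frac12\kappa'(\rho)|\nabla\rho|^2\big)
\end{array}\right.
\end{equation}
for a density $\rho>0$ and a velocity $u$ on $\R^3$. The pressure $P$ and the capillarity $\kappa>0$ are smooth functions on $(0,\infty)$. We consider irrotational flows that tend to a state $(\rho^*,0)$ at spatial infinity. We prescribe either their behaviour as $t\to\infty$ or their initial value
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}

The system models a liquid--vapor mixture with diffuse interfaces. Its local theory is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}. For quantum fluids, where $\rho\kappa(\rho)$ is constant, Antonelli and Marcati \cite{AM} constructed global weak solutions. When $P'(\rho^*)>0$, Audiard and Haspot \cite{AH} proved global existence for small irrotational data. Under the same sign condition, lifespan bounds were given by Audiard \cite{A} and by Kurabe, Takada and Yoshizawa \cite{KTY}.

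For a van der Waals pressure the sound speed vanishes in two situations. At the two spinodal points one has $P'=0\ne P''$, and at the critical point one has $P'=P''=0$. Song \cite{S} observed that for $P'(\rho^*)=0$ the system becomes a quadratic quasi-linear Schr\"odinger equation. He constructed a solution on $[0,\infty)$ that behaves like $e^{it\Delta}\varphi$, for every small profile with
\begin{equation}\label{Song}
\varphi\in H^{3s+7}\cap\dot H^{-2}\cap B^1_{1,1},\qquad |x|^2\varphi\in H^1,\qquad s>\tfrac52 .
\end{equation}
These conditions force $\widehat\varphi(0)=0$. The Cauchy problem was left open in \cite{S}, and we know of no later result on it.

The difficulty is already present for semilinear Schr\"odinger equations in $\R^3$. Small solutions are global for the nonlinearities $z^2$ and $\bar z^2$, by Hayashi and Naumkin \cite{HN}, Germain, Masmoudi and Shatah \cite{GMS} and, in the critical space, Bejenaru, Borges and Chan \cite{BBC}. For $|z|^2$ the final data problem can be solved \cite{GNT}, and localized data give almost global solutions \cite{GH,W}. These are global if the low frequency output is weakened \cite{W,Su}, while some small slowly decaying data blow up \cite{II}. Global existence for $|z|^2$ with localized data is open; see \cite{BBC}. The term $|z|^2$ occurs in \eqref{EK} exactly when $P''(\rho^*)\neq0$, but $|\nabla z|^2$ and $\bar z\Delta z$ interactions are present in general.

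\subsection{Main results and strategy}
After rescaling, $\rho^*=\kappa(\rho^*)=1$. \emph{We assume $P'(1)=0$ throughout.} As in \cite{BDD,S}, set
\[
\ell=\mathcal L(\rho)=\int_1^\rho\sqrt{\kappa(r)/r}\,dr,\qquad u=\nabla\psi,\qquad z=\ell+i\psi .
\]
Let $g(\rho)=\int_1^\rho P'(r)r^{-1}dr$, and define $a(\ell)=\sqrt{\rho\kappa(\rho)}$ and $h(\ell)=g(\rho)$. Then $a(0)=1$ and $h(\ell)=\beta\ell^2+O(\ell^3)$, where $\beta=\frac12P''(1)$. The system becomes
\begin{equation}\label{NLS}
\partial_tz-i\Delta z=\cN:=i(a(\ell)-1)\Delta z+\tfrac i2\nabla z\cdot\nabla z-ih(\ell).
\end{equation}
A \emph{solution} on an interval $I$ always belongs to $C(I;H^\sigma)$ for some $\sigma>\frac72$, with $\ell$ taking values in the range of $\mathcal L$. We use the spaces $X$ and $Y$ with norms
\[
\|f\|_X=\|f\|_{H^{10}}+\||x|\nabla f\|_{L^2},\qquad \|f\|_Y=\|f\|_X+\|xf\|_{L^2}.
\]
By Hardy's inequality, $z$ is small in $X$ exactly when $(\rho-1,u)$ is small in $H^{10}\times H^9$ and $\int|x|^2(|\nabla\rho|^2+|u|^2)dx$ is small. Put
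\[
\Lambda_z(t)=\|\nabla z(t)\|_{W^{1,\infty}}+|\beta|\|z(t)\|_{L^\infty}+\|z(t)\|_{L^\infty}^2 .
\]
We call a solution \emph{dispersive} if $\|z(t)\|_{W^{1,\infty}}\to0$ as $t\to+\infty$ and $\Lambda_z$ is integrable near $+\infty$. The first result concerns the final data problem.

\begin{thm}\label{thm1}
For every $\varphi\in Y$ there is $T_0\ge0$ such that \eqref{NLS} has exactly one dispersive solution on $[T_0,\infty)$ with $\|z(t)-e^{it\Delta}\varphi\|_{L^2}\to0$. It lies in $C([T_0,\infty);X)$, the profile $e^{-it\Delta}z(t)$ is bounded in $X$, and
\begin{equation}\label{rate}
\|z(t)-e^{it\Delta}\varphi\|_{H^s}\le C_\varphi\, t^{-\frac12(1-\frac s{10})},\qquad 0\le s\le10 .
\end{equation}
If $\|\varphi\|_Y$ is small, one can take $T_0=0$. If $\varphi\in H^n$ with $n$ even, then $z$ is bounded in $H^n$.

When $P''(1)=0$, all this also holds with $X$ in place of $Y$ and $\frac18$ in place of $\frac12$ in \eqref{rate}.
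\end{thm}

The second result decides when the Cauchy problem \eqref{EK}--\eqref{data} has a small data scattering theory in $X$. We write $z_0=z(0)$.

\begin{thm}\label{thm2}
{\rm(i)} Let $P''(1)=0$. If $\eps=\|z_0\|_X$ is small enough, then \eqref{NLS} has a unique global solution $z\in C(\R;X)$, and
\[
\sup_{t\in\R}\Big(\|e^{-it\Delta}z(t)\|_X+(1+|t|)^{\frac34}\|z(t)\|_{W^{2,\infty}}\Big)+\int_\R\Lambda_z\,dt\le C\eps .
\]
There are $\varphi_\pm\in X$ with $\|z(t)-e^{it\Delta}\varphi_\pm\|_{L^2}\le C\eps^2|t|^{-1/8}$ for $\pm t\ge1$. In particular $z$ scatters in $H^s$ for every $s<10$.

{\rm(ii)} Let $P''(1)\ne0$. There are $\delta>0$ and real data $z_0\in C_c^\infty$, arbitrarily small in $X$, for which the solution either has finite forward lifespan or satisfies
\[
\sup_{t\ge0}\|\rho(t)-1\|_{L^3\cap L^\infty}>\delta,\qquad \inf_{t\ge0}\|\rho(t)-1\|_{L^3\cap L^\infty}>0 .
\]
None of these solutions scatters in $H^2$.
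\end{thm}

For data that are small in $Y$, the instability cannot appear before an exponentially long time.

\begin{thm}\label{thm3}
Let $P''(1)$ be arbitrary. There are $\eps_0,c>0$ such that, if $\|z_0\|_Y\le\eps\le\eps_0$, the solution exists for $|t|\le\exp(c\eps^{-2})$ and satisfies there
\[
\|e^{-it\Delta}z(t)\|_X+|t|^{\frac12}\|z(t)\|_{L^3}\le C\eps .
\]
\end{thm}

\begin{rem}
The norms in \eqref{Song} control $\|\varphi\|_Y$. Theorem \ref{thm1} removes the $\dot H^{-2}$ and $B^1_{1,1}$ conditions, halves the weight and lowers the regularity. It needs smallness only to reach $t=0$. Under \eqref{Song}, the faster rate $t^{-3/2}$ is obtained in \cite{S} for $\rho$ and $u$; we do not claim that rate for our larger class.
\end{rem}

\begin{rem}
The data in Theorem \ref{thm2}(ii) are not small in $Y$. When $P''(1)\ne0$, we do not decide what happens to the solutions of Theorem \ref{thm3} after the time $\exp(c\eps^{-2})$.
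\end{rem}

Let us describe the proofs. We use no normal form and no second approximation. Apart from the term $h(\ell)$, equation \eqref{NLS} is invariant under parabolic dilations and rotations, whatever $\kappa$ is. The corresponding derivatives of $z$ therefore solve the linearized equation, up to a harmless source. We estimate them in $L^2$ only, with the gauge of \cite{BDD}. This is Klainerman's vector field method \cite{Kl}, which was applied to quadratic Schr\"odinger equations in \cite{GH,HN}.

One vector field gives $\|\nabla z\|_{L^6}\lesssim t^{-1}$, which just fails to be integrable. We gain a further power of $t$, on average in time, from the endpoint Strichartz estimate for the differentiated solution. The quasi-linear term causes losses in that estimate. We keep them small by subdividing time, in the manner of Burq, G\'erard and Tzvetkov \cite{BGT}. This makes $\|\nabla z\|_{W^{1,\infty}}$ integrable, which suffices when $\beta=0$.

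When $\beta\neq0$ we must also integrate $\|z\|_{L^\infty}$. In Theorem \ref{thm1} this follows from the decay of $z-e^{it\Delta}\varphi$. In Theorem \ref{thm3} it follows from a scale invariant bound for the interaction of two high frequencies, in the variation spaces of Koch and Tataru \cite{KoT,HHK}. The instability comes from negative energy and a variant of Levine's concavity argument \cite{L}. As in \cite{II}, the unstable data are small because of scaling.

Section 2 contains the tools and states the energy estimates. Section 3 proves the decay estimates, and Section 4 the energy estimates. The three theorems are proved in Sections 5--7.

\section{Preliminaries}
Constants may depend on $P$ and $\kappa$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $L^qL^p$ for $L^q_tL^p_x$ on the time interval under discussion. We use the Gagliardo--Nirenberg inequalities and the Moser estimates
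\begin{equation}\label{moser}
\begin{gathered}
\|\partial^\alpha f_1\,\partial^\gamma f_2\|_2\lesssim\|f_1\|_\infty\|f_2\|_{H^k}+\|f_2\|_\infty\|f_1\|_{H^k},\qquad|\alpha|+|\gamma|\le k,\\
\|F(f)\|_{H^k}\le C(\|f\|_\infty)\|f\|_{H^k},\qquad F\text{ smooth},\ F(0)=0 .
\end{gathered}
\end{equation}

\subsection{Littlewood--Paley theory and Strichartz estimates}
The letters $\lambda,\mu,\nu$ denote dyadic numbers, and $\la=\max\{1,\lambda\}$. Fix a smooth radial $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Set
\[
\Pi_{\le\lambda}=\chi(D/\lambda),\qquad\Pi_\lambda=\Pi_{\le\lambda}-\Pi_{\le\lambda/2},\qquad f_\lambda=\Pi_\lambda f .
\]
Bernstein's inequalities \cite{BCD} are used without comment. The endpoint Strichartz estimate of Keel and Tao \cite{KT} says that, on any interval containing $t_0$,
\begin{equation}\label{str}
\|f\|_{L^\infty L^2}+\|f\|_{L^2L^6}\lesssim\|f(t_0)\|_2+\|(\partial_t-i\Delta)f\|_{L^1L^2}.
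\end{equation}

\begin{lem}\label{split}
If $F=(\partial_t-i\Delta)f$, then $\|f\|_{L^2L^6}^2\lesssim\|f\|_{L^\infty L^2}\big(\|f\|_{L^\infty L^2}+\|F\|_{L^1L^2}\big)$.
\end{lem}
\begin{proof}
Let $A=\|f\|_{L^\infty L^2}>0$. Cut the interval into at most $1+\|F\|_{L^1L^2}/A$ pieces, on each of which $\|F\|_{L^1L^2}\le A$. Apply \eqref{str} on each piece and add the squares.
\end{proof}

\subsection{Linearization and a priori estimates}
For $u=\nabla\psi$, system \eqref{EK} reads
\begin{equation}\label{bern}
\partial_t\rho+\dv(\rho\nabla\psi)=0,\qquad
\partial_t\psi+\tfrac12|\nabla\psi|^2+g(\rho)=\kappa\Delta\rho+\tfrac12\kappa'|\nabla\rho|^2 .
\end{equation}
We have $d\rho/d\ell=\rho/a$. Hence the first equation is
\begin{equation}\label{ell}
\partial_t\ell=-\nabla\psi\cdot\nabla\ell-a\Delta\psi ,
\end{equation}
and the right side of the second equals $a\Delta\ell+\frac12|\nabla\ell|^2$. This gives \eqref{NLS}. The equation is invariant under $z(t)\mapsto\bar z(-t)$.

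The next lemma is the local theory of \cite{BDD} for $(\rho-1,u)\in H^\sigma\times H^{\sigma-1}$, written in terms of $z$. The potential $\psi$ is recovered by integrating \eqref{bern} in time.

\begin{lem}[\cite{BDD}]\label{local}
Let $\sigma>\frac72$, and let $z(t_0)\in H^\sigma$ have real part in the range of $\mathcal L$. There is a unique maximal solution $z\in C(I;H^\sigma)\cap C^1(I;H^{\sigma-2})$, and it depends continuously on the datum. It continues past any finite time up to which $\|z\|_{W^{2,\infty}}$ stays bounded and $\rho$ stays in a compact subset of $(0,\infty)$.
\end{lem}

Introduce the operators
\[
\Gamma=(x\cdot\nabla+2t\partial_t,\ x\times\nabla),\qquad Q=(x\cdot\nabla+2it\Delta,\ x\times\nabla).
\]
Since $Q=e^{it\Delta}(x\cdot\nabla,x\times\nabla)e^{-it\Delta}$, we have
\[
\cE(t):=\|e^{-it\Delta}z(t)\|_X=\|z(t)\|_{H^{10}}+\|Qz(t)\|_2 .
\]
For a solution of \eqref{NLS},
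\begin{equation}\label{GQ}
Qz=\Gamma z-(2t\cN,0),\qquad Qz_\lambda=\Pi_\lambda\Gamma z+(\Pi_\lambda'z-2t\Pi_\lambda\cN,\,0).
\end{equation}
Here $\Pi'_\lambda=[x\cdot\nabla,\Pi_\lambda]$ is a Fourier multiplier. Its symbol is a fixed smooth function of $\xi/\lambda$, supported in $\lambda/2\le|\xi|\le2\lambda$.

Rotations preserve \eqref{NLS}, and $z(r^2t,rx)$ solves it with $h$ replaced by $r^2h$. So each component $W$ of $\Gamma z$ satisfies
\begin{equation}\label{lin}
\partial_tW=ia(\ell)\Delta W+i\nabla z\cdot\nabla W+i\big(a'(\ell)\Delta z-h'(\ell)\big)\re W-ic_Wh(\ell),
\end{equation}
where $c_W=2$ for the dilation and $c_W=0$ for the rotations.

Fix $r_0\in(0,1)$ such that $[-2r_0,2r_0]$ lies in the range of $\mathcal L$. The following lemma is proved in Section 4.

\begin{lem}\label{energy}
Let $z$ be a solution on $I$ such that
\begin{equation}\label{small}
\sup_I\|z\|_{W^{1,\infty}}\le r_0,\qquad\int_I\Lambda_z\,dt\le1,
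\end{equation}
and let $t,t'\in I$. With constants independent of $I$:
\begin{itemize}
\item[\rm(i)] If $\tilde z$ is another such solution, then $\|(z-\tilde z)(t)\|_2\lesssim\|(z-\tilde z)(t')\|_2$.
\item[\rm(ii)] If $n\ge4$ is even, then $\|z(t)\|_{H^n}\le C_n\|z(t')\|_{H^n}$.
\item[\rm(iii)] If $z(t')\in X$, then $z\in C(I;X)$ and, for a constant $C_0\ge1$,
\[
\cE(t)\le C_0\big(\cE(t')+|t|\|\cN(t)\|_2+|t'|\|\cN(t')\|_2\big).
\]
\end{itemize}
\end{lem}

\section{Decay estimates}
We begin with two lemmas at a fixed time.

\begin{lem}\label{KS}
If $t>0$, $f\in H^2$ and $Qf\in L^2$, then
\[
\|\nabla f\|_6\lesssim t^{-1}\|Qf\|_2,\qquad\|\nabla f\|_\infty\lesssim t^{-1}\|Qf\|_2^{1/2}\|Qf\|_6^{1/2}.
\]
\end{lem}
\begin{proof}
The field $U=e^{-i|x|^2/4t}\nabla f\in L^2$ satisfies $2it(\dv U,\curl U)=e^{-i|x|^2/4t}Qf$. The Riesz transforms are bounded on $L^p$, so $\|\nabla U\|_p\lesssim t^{-1}\|Qf\|_p$ for $p=2,6$. Now use $\|U\|_6\lesssim\|\nabla U\|_2$ and $\|U\|_\infty^2\lesssim\|U\|_6\|\nabla U\|_6$.
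\end{proof}

\begin{lem}\label{point}
If $t\ge1$ and $\|f\|_{H^{10}}+\|Qf\|_2\le E$, then
\begin{align*}
\|f\|_{W^{2,\infty}}&\lesssim Et^{-\frac34},&\|f\|_3&\lesssim Et^{-\frac14},&\|f\|_6&\lesssim Et^{-\frac12},\\
\|\nabla f\|_{W^{1,3}}&\lesssim Et^{-\frac12},&\|\nabla f\|_6&\lesssim Et^{-1},&\|\Delta f\|_6&\lesssim Et^{-\frac78}.
\end{align*}
\end{lem}
\begin{proof}
Lemma \ref{KS} gives the bound for $\|\nabla f\|_6$. Therefore
\begin{equation}\label{dyadic}
\|f_\lambda\|_2\lesssim E\la^{-10},\qquad\|f_\lambda\|_6\lesssim E\min\{(\lambda t)^{-1},\lambda\la^{-10}\}.
\end{equation}
The first entry of the minimum is the smaller one for $t^{-1/2}\le\lambda\le t^{1/8}$. The other five bounds follow by summing in $\lambda$, using $\|f_\lambda\|_\infty\lesssim\lambda^{1/2}\|f_\lambda\|_6$ and $\|f_\lambda\|_3^2\le\|f_\lambda\|_2\|f_\lambda\|_6$.
\end{proof}

None of these rates is integrable. The next proposition supplies the missing decay.

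\begin{prop}\label{decay}
Let $0<E\le M$, and let $z\in C(I;X)$ be a solution on $I\subset[1,\infty)$ with $\|z\|_{W^{1,\infty}}\le r_0$ and $\cE(t)\le E$. If $\beta\ne0$, assume also that $\|z(t)\|_3\le Et^{-1/2}$. Then for $t\in I$ and $T\ge1$,
\begin{align}
\|\cN(t)\|_2&\le C_ME^2t^{-\frac98},\label{N2}\\
\int_{I\cap[T,2T]}\|\nabla z\|_{W^{1,\infty}}dt&\le C_MET^{-\frac1{32}}.\label{L1}
\end{align}
\end{prop}
\begin{proof}
Implicit constants may depend on $M$. We have
\[
|\cN|\lesssim|z||\Delta z|+|\nabla z|^2+|z|^3+|\beta||z|^2 .
\]
By Lemma \ref{point}, the first three terms are bounded in $L^2$ and in $L^6$, respectively, by
\begin{align*}
\|z\|_3\|\Delta z\|_6+\|\nabla z\|_3\|\nabla z\|_6+\|z\|_6^3&\lesssim E^2t^{-\frac98},\\
\|z\|_\infty\|\Delta z\|_6+\|\nabla z\|_\infty\|\nabla z\|_6+\|z\|_\infty^2\|z\|_6&\lesssim E^2t^{-\frac{13}8}.
\end{align*}
If $\beta\ne0$, then $\|z\|_\infty\lesssim\|z\|_3^{1/3}\|\nabla z\|_6^{2/3}\lesssim Et^{-5/6}$, so
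\[
\|z^2\|_2\le\|z\|_3^{\frac32}\|z\|_\infty^{\frac12}\lesssim E^2t^{-\frac76},\qquad
\|z^2\|_6\le\|z\|_3^{\frac12}\|z\|_\infty^{\frac32}\lesssim E^2t^{-\frac32}.
\]
This proves \eqref{N2} and the bound $\|\cN\|_6\lesssim E^2t^{-3/2}$.

Let $w=(z,\Gamma z)$. By \eqref{GQ} and \eqref{N2}, $\|w\|_2+\|Qz_\lambda\|_2\lesssim E$. Functions in $W^{k,\infty}$ act by multiplication on $H^{-k}$. Hence \eqref{NLS}, \eqref{lin} and \eqref{moser} give
\begin{equation}\label{force}
\|(\partial_t-i\Delta)w\|_{H^{-2}}\lesssim\|z\|_{W^{2,\infty}}\|w\|_2,\qquad
\|\cN\|_{H^8}\lesssim\|z\|_{W^{2,\infty}}\|z\|_{H^{10}}.
\end{equation}
These two inequalities use only $\|z\|_{W^{1,\infty}}\le r_0$.

From now on, time norms are taken over $I\cap[T,2T]$. Lemma \ref{point} gives $\|z\|_{L^1W^{2,\infty}}\lesssim ET^{1/4}$. Applying Lemma \ref{split} to $w_\lambda$ and $z_\lambda$, we obtain
\[
\|w_\lambda\|_{L^2L^6}\lesssim ET^{\frac18}\la,\qquad\|z_\lambda\|_{L^2L^6}\lesssim ET^{\frac18}\la^{-9}.
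\]
Since $\|t\cN\|_{L^2L^6}\lesssim E^2$, \eqref{GQ} shows that $\|Qz_\lambda\|_{L^2L^6}\lesssim ET^{1/8}\la$. By Lemma \ref{KS} and H\"older's inequality in time,
\[
\|\nabla z_\lambda\|_{L^1L^\infty}\lesssim T^{-\frac14}\|Qz_\lambda\|_{L^\infty L^2}^{1/2}\|Qz_\lambda\|_{L^2L^6}^{1/2}\lesssim ET^{-\frac3{16}}\la^{\frac12}.
\]
We also have $\|\nabla z_\lambda\|_{L^1L^\infty}\lesssim T^{1/2}\lambda^{3/2}\|z_\lambda\|_{L^2L^6}$. Thus
\[
\|\nabla z_\lambda\|_{L^1W^{1,\infty}}\lesssim E\min\big\{T^{-\frac3{16}}\la^{\frac32},\ T^{\frac58}\lambda^{\frac32}\la^{-8}\big\}.
\]
Use the first entry for $T^{-1}\le\lambda\le T^{13/128}$ and the second otherwise. The sum over $\lambda$ is $O(ET^{-9/256})$, which implies \eqref{L1}.
\end{proof}

\section{Proof of Lemma \ref{energy}}
We may assume that $I$ is compact.

\subsection{$L^2$ estimates}
Let $z,\tilde z$ be solutions satisfying \eqref{small}, possibly equal, and put $\zeta=\frac12(z+\tilde z)$. When no argument is shown, $a$ and $\rho=\mathcal L^{-1}$ are evaluated at $\re\zeta$. Suppose that $W\in C(I;H^2)\cap C^1(I;L^2)$ solves
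\begin{equation}\label{model}
\partial_tW=ia\Delta W+i(\nabla\zeta+k\nabla a)\cdot\nabla W+R
\end{equation}
for some integer $k\ge0$. Take the gauge $\omega=\rho a^{k-1}$, which is comparable to $1$. Since $d\rho/d\ell=\rho/a$, we have $\nabla(\omega a)=\omega(\nabla\re\zeta+k\nabla a)$. Therefore
\[
\omega\partial_tW=i\dv(\omega a\nabla W)-\omega\nabla\im\zeta\cdot\nabla W+\omega R .
\]
Multiplying by $2\overline W$, integrating and taking real parts gives
\[
\frac d{dt}\int\omega|W|^2=\int\big(\partial_t\omega+\dv(\omega\nabla\im\zeta)\big)|W|^2+2\re\int\omega R\overline W .
\]
By \eqref{ell}, $|\partial_t\omega|\lesssim\Lambda_z+\Lambda_{\tilde z}$. Hence
\begin{equation}\label{gauge}
\Big|\frac d{dt}\int\omega|W|^2\Big|\le C_k\big((\Lambda_z+\Lambda_{\tilde z})\|W\|_2^2+\|R\|_2\|W\|_2\big).
\end{equation}

The difference $W=z-\tilde z$ solves \eqref{model} with $k=0$ and
\[
R=i(a(\ell)-a)\Delta z-i(a(\tilde\ell)-a)\Delta\tilde z-i(h(\ell)-h(\tilde\ell)).
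\]
Here $|R|\lesssim(\Lambda_z+\Lambda_{\tilde z})|W|$, so Gronwall's lemma proves (i).

\subsection{High order Sobolev estimates}
By Lemma \ref{local} we may approximate the datum and assume $z\in C(I;H^{n+2})$, at the price of doubling the bounds in \eqref{small}. Take $\tilde z=z$.

The function $W=z$ solves \eqref{model} with $k=0$ and $R=-\frac i2\nabla z\cdot\nabla z-ih(\ell)$, so $\|R\|_2\lesssim\Lambda_z\|z\|_{H^1}$. By the Leibniz rule, $W=\Delta^{n/2}z$ solves \eqref{model} with $k=n$. In this case $R$ is a linear combination of $\Delta^{n/2}h(\ell)$ and of entries of
\[
\partial^\alpha\nabla^2a\otimes\partial^\gamma\nabla^2z,\qquad\partial^\alpha\nabla^2z\otimes\partial^\gamma\nabla^2z,\qquad|\alpha|+|\gamma|=n-2 .
\]
We have $\|\nabla^2a\|_\infty\lesssim\Lambda_z$ and $h(\ell)=\ell^2(\beta+h_1(\ell))$, with $h_1$ smooth and $h_1(0)=0$. So \eqref{moser} gives $\|R\|_2\le C_n\Lambda_z\|z\|_{H^n}$. Adding the two inequalities \eqref{gauge} and applying Gronwall's lemma proves (ii).

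\subsection{Weighted estimates}
Let $z(t')\in X$. Then $z\in C(I;H^{10})$ by Lemma \ref{local}. Let $W$ be a component of $\Gamma z$. We know that $W(t')\in L^2$ and
\[
\Theta:=(1+|x|)^{-1}(|W|+|\nabla W|)\in C(I;L^2).
\]
Put $\chi_r=\chi(x/r)$ for $r\ge1$. By \eqref{lin}, $\chi_rW$ solves \eqref{model} with $\zeta=z$, $k=0$ and
\[
|R|\lesssim\Lambda_z\big(|\chi_rW|+|\chi_rz|\big)+\mathbf 1_{|x|\ge r}\Theta .
\]
The last term tends to zero in $L^\infty(I;L^2)$ as $r\to\infty$. The same bound holds with $\chi_{r'}-\chi_r$ in place of $\chi_r$, for $r'>r$. By \eqref{gauge} and Gronwall's lemma, $\chi_rW$ is therefore a Cauchy family in $C(I;L^2)$. Hence $W\in C(I;L^2)$ and $z\in C(I;X)$.

Now apply \eqref{gauge} to $\chi_rW$, let $r\to\infty$ and use (ii). This gives
\[
\|\Gamma z(t)\|_2+\|z(t)\|_{H^{10}}\lesssim\|\Gamma z(t')\|_2+\|z(t')\|_{H^{10}} .
\]
Together with \eqref{GQ}, this proves (iii).\qed

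\section{Proof of Theorem \ref{thm1}}
Let $0\neq\varphi\in Y$ and $z_*=e^{it\Delta}\varphi$; for $\varphi=0$ only uniqueness needs proof. Set
\[
\eps=\|\varphi\|_Y,\qquad E=4C_0\eps,\qquad M=\max\{1,E\}.
\]
Choose $T_0\ge1$ so that $\theta=ET_0^{-1/96}$ is sufficiently small in terms of $M$. If $\eps$ is small, $T_0=1$ is allowed. Since $2t\|\nabla(e^{-i|x|^2/4t}z_*)\|_2=\|x\varphi\|_2$, we have
\begin{equation}\label{free}
\|z_*(t)\|_6\lesssim\eps t^{-1},\qquad\|z_*(t)\|_3\lesssim\eps t^{-\frac12}.
\end{equation}

For an integer $j>T_0$, let $z=z^{(j)}$ be the solution with $z(j)=z_*(j)$, and put $v=z-z_*$. Suppose that on an interval $I=[t_*,j]\subset[T_0,j]$,
\begin{equation}\label{boot}
\cE(t)\le E,\qquad\int_t^j\|\cN\|_2\,ds\le4C_1E^2t^{-\frac12},
\end{equation}
where $C_1$ is the constant in \eqref{Nv} below. Both inequalities are strict at $t=j$. We show that they are strict on all of $I$.

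Lemma \ref{point} gives $\|z\|_{W^{1,\infty}}\le C\theta\le r_0$. From $|z|\le|z_*|+|v|$ we get $|z|^2\le|z_*|^2+2|z||v|$. Hence
\[
|\cN|\lesssim|z_*|^2+|z_*||\Delta z|+|\nabla z|^2+(|z|+|\Delta z|)|v| .
\]
Estimate the first three products in $L^6\times L^3$, using \eqref{free} and Lemma \ref{point}. This gives
\begin{equation}\label{Nv}
\|\cN\|_2\le C_1E^2t^{-\frac32}+C_1\|z\|_{W^{2,\infty}}\|v\|_2 .
\end{equation}
So far only the first inequality in \eqref{boot} has been used, and $C_1$ depends only on $P$ and $\kappa$.

By \eqref{str} and the second inequality in \eqref{boot},
\begin{equation}\label{v}
\|v(t)\|_2+\|v\|_{L^2([t,j];L^6)}\lesssim E^2t^{-\frac12}.
\end{equation}
Lemma \ref{point} also applies to $v$, so $\|v\|_3\le\|v\|_2^{1/2}\|v\|_6^{1/2}\le C_MEt^{-1/2}$. In view of \eqref{free}, Proposition \ref{decay} applies with $C_ME$ in place of $E$.

On $I\cap[T,2T]$, \eqref{free} and \eqref{v} give $\|z\|_{L^1L^6}\le C_ME$. The inequality $\|z\|_\infty\lesssim\|z\|_6^{2/3}\|\nabla z\|_\infty^{1/3}$ and \eqref{L1} then give $\|z\|_{L^1L^\infty}\le C_MET^{-1/96}$ there. Summing over $T=T_0,2T_0,4T_0,\dots$, we find
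\begin{equation}\label{int}
\int_I\big(\|z\|_{W^{2,\infty}}+\Lambda_z\big)dt\le C_M\theta\le1 .
\end{equation}
Lemma \ref{energy}(iii) and \eqref{N2} now yield $\cE(t)\le C_0\eps+C_M\theta E\le E/2$. By \eqref{Nv}--\eqref{int},
\[
\int_t^j\|\cN\|_2\,ds\le(2C_1+C_M\theta)E^2t^{-\frac12}\le3C_1E^2t^{-\frac12}.
\]
By continuity and Lemma \ref{local}, $z^{(j)}$ exists on $[T_0,j]$ and satisfies \eqref{boot}--\eqref{int} there.

For $j'>j$, Lemma \ref{energy}(i) and \eqref{v} give
\[
\sup_{[T_0,j]}\|z^{(j')}-z^{(j)}\|_2\lesssim\|z^{(j')}(j)-z_*(j)\|_2\lesssim E^2j^{-\frac12}.
\]
The sequence is bounded in $H^{10}$, so it converges in $H^9$, locally uniformly in time, to a solution $z$ on $[T_0,\infty)$. The limit satisfies $\cE(t)\le E$, \eqref{small} and $\|z-z_*\|_2\lesssim E^2t^{-1/2}$. Thus it is dispersive by Lemma \ref{point}, and it belongs to $C([T_0,\infty);X)$ by Lemma \ref{energy}(iii). Interpolation gives \eqref{rate}. The $H^n$ bound follows from Lemma \ref{energy}(ii) applied to $z^{(j)}$.

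If $\eps$ is small, then $T_0=1$ and $\|z(1)\|_{H^{10}}\le E$ is small. Since $\Lambda_z\lesssim\|z\|_{H^{10}}$ for small $z$, Lemmas \ref{local} and \ref{energy} and a continuity argument extend $z$ to $[0,1]$.

Now let $\beta=0$ and $\varphi\in X$. Take $\eps=\|\varphi\|_X$ and keep only the first inequality in \eqref{boot}. Proposition \ref{decay} applies directly. With Lemma \ref{point} it gives $\int_I\Lambda_z\le C_M\theta$, and so $\cE\le E/2$ as before. In place of \eqref{v}, estimate \eqref{N2} gives $\|v(t)\|_2\le C_ME^2t^{-1/8}$. The passage to the limit is unchanged.

Finally, two dispersive solutions with the same $\varphi$ satisfy \eqref{small} on some half-line. Letting $t'\to\infty$ in Lemma \ref{energy}(i) shows that they agree there. By Lemma \ref{local} they agree on $[T_0,\infty)$.\qed

\section{Proof of Theorem \ref{thm2}}
\subsection{Global existence and scattering}
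Let $\beta=0$ and $E=4C_0\eps$. By time reversal we consider only $t\ge0$. Suppose that $\cE(t)\le E$ on $[0,T]$. Use Sobolev embedding for $t\le1$, and Lemma \ref{point} and Proposition \ref{decay} for $t\ge1$. They give, uniformly in $T$,
\[
(1+t)^{\frac34}\|z(t)\|_{W^{2,\infty}}+\int_0^T\Lambda_z\,ds\lesssim E,\qquad\|\cN(t)\|_2\lesssim E^2(1+t)^{-\frac98}.
\]
For small $\eps$, \eqref{small} holds, and Lemma \ref{energy}(iii) gives $\cE(t)\le C_0\eps+CE^2\le E/2$. By continuity and Lemma \ref{local}, the solution is global and obeys these bounds for all $t\geq0$.

The function $\varphi_+=z_0+\int_0^\infty e^{-is\Delta}\cN\,ds$ satisfies $\|e^{-it\Delta}z(t)-\varphi_+\|_2\lesssim\eps^2t^{-1/8}$. It lies in $X$ by weak compactness. Scattering in $H^s$ for $s<10$ follows by interpolation.

\subsection{Instability}
Let $\beta\ne0$. Put $q=\rho-1$ and $G(\rho)=\int_1^\rho g=\frac\beta3q^3+O(q^4)$. By \eqref{bern}, solutions conserve
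\[
\mathcal H=\int\Big(\tfrac12\rho|\nabla\psi|^2+\tfrac12\kappa(\rho)|\nabla\rho|^2+G(\rho)\Big)dx .
\]
Choose a real $\phi\in C_c^\infty$ with $e_0:=\frac12\|\nabla\phi\|_2^2+\frac\beta3\int\phi^3<0$. A large multiple of a bump function, with sign opposite to that of $\beta$, will do. Let $z_0(x)=r^{-2}\phi(x/r)$. As $r\to\infty$,
\[
\|z_0\|_X=O(r^{-\frac12}),\qquad\mathcal H=r^{-3}\big(e_0+O(r^{-2})\big).
\]
Take $r$ so large that $\mathcal H<0$, and suppose that the solution exists for all $t\ge0$. Let $\delta\le\frac1{18}$ be small, depending only on $P$ and $\kappa$.

Whenever $\|q(t)\|_\infty\le\delta$, we have $|\mathcal H|\le-\int G\lesssim\|q(t)\|_3^3$. Hence $\inf_t\|q(t)\|_{L^3\cap L^\infty}>0$. This rules out scattering in $H^2$, because $\|e^{it\Delta}\varphi\|_{L^3\cap L^\infty}\to0$ for every $\varphi\in H^2$.

Assume, for a contradiction, that $\|q(t)\|_{L^3\cap L^\infty}\le\delta$ for all $t\ge0$. Let $m(t)=\int q\psi\,dx$. Integration by parts in \eqref{bern} gives
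\[
m'+3\mathcal H=\int\Big(\big(\tfrac52\rho-\tfrac12q\big)|\nabla\psi|^2+\tfrac12(\kappa-q\kappa')|\nabla\rho|^2+3G-qg\Big)dx .
\]
The cubic terms in $3G-qg$ cancel, so
\[
\int|3G-qg|\lesssim\|q\|_3^2\|q\|_6^2\lesssim\delta^2\|\nabla\rho\|_2^2 .
\]
Define $y(t)=\|q(0)\|_{\dot H^{-1}}+\int_0^t\|\rho\nabla\psi\|_2\,ds$, which is finite and positive. For small $\delta$ we obtain
\[
m'\ge\tfrac94(y')^2+3|\mathcal H| .
\]
Since $m(0)=0$, we have $m(t)>0$ for $t>0$. The continuity equation gives $\|q(t)\|_{\dot H^{-1}}\le y(t)$, and therefore
\[
m\le y\|\nabla\psi\|_2\le\tfrac{18}{17}\,yy' .
\]
Combining the last two inequalities, $m'\ge\frac{17}8my'/y$. So $my^{-17/8}$ is nondecreasing. For $t\ge1$ it follows that $y'\ge\frac{17}{18}m/y\ge c\,y^{9/8}$ with $c>0$. Thus $y$ becomes infinite in finite time, which is a contradiction.\qed

\section{Proof of Theorem \ref{thm3}}
\subsection{Interaction of two high frequencies}
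On an interval $[0,T']$ define
\[
\|f\|_V=\|f\|_{L^\infty L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_k\big\|e^{-it_{k+1}\Delta}f(t_{k+1})-e^{-it_k\Delta}f(t_k)\big\|_2^{\frac32}\Big)^{\frac23}.
\]
If $F=(\partial_t-i\Delta)f$, the definition gives at once
\begin{equation}\label{V1}
\|f\|_V\lesssim\|f(0)\|_2+\|F\|_{L^1L^2},\qquad
\|f\|_V\lesssim\|f\|_{L^\infty L^2}+\|f\|_{L^\infty L^2}^{1/3}\|F\|_{L^1L^2}^{2/3}.
\end{equation}

We need two known facts. The first is the embedding $V^{3/2}\subset U^2$; see \cite{KoT} and \cite[Section 2]{HHK}. It says that a continuous $f$ can be written as $\sum_jc_jf^j$ with $\sum|c_j|\lesssim\|f\|_V$. Here each $f^j$ has the form $\sum_k\mathbf 1_{I_k}(t)e^{it\Delta}\phi_k$, with disjoint intervals $I_k$ and $\sum\|\phi_k\|_2^2\le1$. The second is Bourgain's bilinear estimate \cite{Bo}, in its three-dimensional form \cite[Section 4]{KV}:
\[
\|e^{it\Delta}\Pi_\lambda\phi_1\cdot e^{it\Delta}\Pi_{\le\mu}\phi_2\|_{L^2L^2}\lesssim\mu\lambda^{-\frac12}\|\phi_1\|_2\|\phi_2\|_2,\qquad\mu\le\lambda .
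\]
Apply this estimate and \eqref{str} on each $I_k$ and sum. We obtain
\begin{equation}\label{V2}
\|f\|_{L^2L^6}\lesssim\|f\|_V,\qquad
\|f_\lambda\,e^{it\Delta}\Pi\phi\|_{L^2L^2}\lesssim\mu\lambda^{-\frac12}\|f_\lambda\|_V\|\phi\|_2,
\end{equation}
where $16\mu\le\lambda$ and $\Pi$ is $\Pi_\mu$ or $\Pi_{\le\mu}$.

\begin{lem}\label{hh}
Let $16\mu\le\lambda$, $\Pi\in\{\Pi_\mu,\Pi_{\le\mu}\}$ and $A_0\le A_1$. Suppose that
\[
\|f(t)\|_2\le A_0,\qquad\lambda t\|f(t)\|_6\le A_1,\qquad|F|\le|f||W_\lambda| .
\]
Then
\[
\Big\|\int_0^te^{i(t-s)\Delta}\Pi F\,ds\Big\|_V\lesssim\mu^{\frac12}\lambda^{-1}A_0^{\frac16}A_1^{\frac56}\|W_\lambda\|_{L^\infty L^2}^{\frac59}\|W_\lambda\|_V^{\frac49}.
\]
\end{lem}
\begin{proof}
Let $\tau=(\lambda\mu)^{-1}$. By \eqref{V1}, the times $s\le\tau$ contribute at most $C\tau\mu^{3/2}A_0\|W_\lambda\|_{L^\infty L^2}$, which is within the stated bound.

Let $J\subset[\tau,T']$ be an interval, $\|\phi\|_2=1$ and $\Phi=e^{it\Delta}\Pi\phi$. H\"older's inequality gives
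\[
\Big|\Big\langle\int_Je^{-is\Delta}\Pi F\,ds,\phi\Big\rangle\Big|\le\|f\|_{L^{9/7}(J;L^{9/2})}\|W_\lambda\Phi\|_{L^{9/2}L^{9/7}} .
\]
By \eqref{V2}, the last factor is at most
\[
\|W_\lambda\Phi\|_{L^\infty L^1}^{\frac59}\|W_\lambda\Phi\|_{L^2L^2}^{\frac49}\lesssim\mu^{\frac49}\lambda^{-\frac29}\|W_\lambda\|_{L^\infty L^2}^{\frac59}\|W_\lambda\|_V^{\frac49}.
\]
Take the supremum over $\phi$, and then the $\ell^{3/2}$ norm over disjoint intervals $J$. Since $\frac97<\frac32$, the first factor contributes at most
\[
\|f\|_{L^{9/7}([\tau,T'];L^{9/2})}\le A_0^{\frac16}A_1^{\frac56}\big\|(\lambda t)^{-\frac56}\big\|_{L^{9/7}(\tau,\infty)}\lesssim A_0^{\frac16}A_1^{\frac56}\lambda^{-\frac56}(\lambda\mu)^{\frac1{18}}.
\]
Multiplying the last two bounds proves the lemma.
\end{proof}

\subsection{The bootstrap argument}
Let $T=2^N$ with an integer $N\ge10$, and let $\lambda_0=1/T$. In this subsection all dyadic numbers are at least $\lambda_0$, and $\Pi_{\lambda_0}$ stands for $\Pi_{\le\lambda_0}$. For a solution on $[0,T']$ with $T'\le T$, set $w=(z,\Gamma z)$ and
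\[
B_\lambda=\lambda^{-\frac12}\|w_\lambda\|_V,\qquad B^2=\sum_{\lambda\le1}B_\lambda^2,\qquad
\cZ(T')=B+\sup_{[0,T']}\big(\cE(t)+t^{\frac12}\|z(t)\|_3\big).
\]
We claim that, with $C$ independent of $N$ and $T'$,
\begin{equation}\label{claim}
\cZ(T')\le E\ \text{ and }\ \eta:=EN^{\frac12}\text{ small}\quad\Longrightarrow\quad\cZ(T')\le C(\eps+\eta E).
\end{equation}
Assume the left side. Then $\|z\|_{W^{1,\infty}}\le r_0$. Sobolev embedding for $t\le1$, and Lemma \ref{point} and Proposition \ref{decay} for $t\ge1$, give
\begin{equation}\label{basic}
\|w\|_{L^\infty L^2}+\|\nabla z\|_{L^1W^{1,\infty}}\lesssim E,\qquad t\|\cN\|_2+t\|z\|_{W^{2,3}}^2\lesssim E^2 .
\end{equation}

\medskip\noindent\emph{Step 1: integrability of $\|z\|_\infty$.}
For $\lambda_0<\lambda<1$ put $b_\lambda=B_{\lambda/2}+B_\lambda+B_{2\lambda}+E^2$. Then
\[
\|b\|_{\ell^2}\lesssim B+\eta E\lesssim E .
\]
By \eqref{basic}, $t\|\Pi_\lambda\cN\|_2\lesssim\lambda^{1/2}t\|\cN\|_{3/2}\lesssim\lambda^{1/2}E^2$. So \eqref{GQ} and Lemma \ref{KS} give
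\begin{equation}\label{low}
\|z_\lambda\|_2+\|Qz_\lambda\|_2+\lambda t\|z_\lambda\|_6\lesssim\lambda^{\frac12}b_\lambda,\qquad\lambda_0<\lambda<1 .
\end{equation}
For $t\ge1$ it follows that $\|z_\lambda\|_{12}\lesssim E\min\{\lambda^{7/4},\lambda^{-1/4}t^{-1}\}$. This bound also holds for $\lambda\ge1$, by \eqref{dyadic}, and for $\lambda=\lambda_0$, because $B_{\lambda_0}\le E$ and $\lambda_0^2t\le1$. Summing, we get $\|z\|_{12}\lesssim Et^{-7/8}$.

Write $\cN=i\dv((a-1)\nabla z)+O(|\nabla z|^2+|z|^2)$. For $\lambda<1\le t$ we obtain
\[
\|\Pi_\lambda\cN\|_6\lesssim\|z\|_{W^{1,\infty}}\|\nabla z\|_6+\|z\|_{12}^2\lesssim E^2t^{-\frac74}.
\]
By \eqref{GQ} and \eqref{V2}, the $L^2L^6$ norm of $Qz_\lambda$ over the times $t\ge\lambda^{-2}$ is therefore $O(\lambda^{1/2}b_\lambda)$. Use Bernstein's inequality for $t\le\lambda^{-2}$ and Lemma \ref{KS} for $t\ge\lambda^{-2}$. For $\lambda_0<\lambda<1$ this gives
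\[
\|z_\lambda\|_{L^1L^\infty}\lesssim b_\lambda+\lambda^{-1}\lambda^{\frac12}b_\lambda\|t^{-1}\|_{L^{4/3}(\lambda^{-2},\infty)}\lesssim b_\lambda .
\]
Moreover $\|z_{\lambda_0}\|_{L^1L^\infty}\lesssim T\lambda_0^{3/2}E\le E$ and $\sum_{\lambda\ge1}\|z_\lambda\|_\infty\lesssim\|\nabla z\|_\infty$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eta}
\|z\|_{L^1W^{2,\infty}}\lesssim E+N^{\frac12}\|b\|_{\ell^2}\lesssim\eta .
\end{equation}

\medskip\noindent\emph{Step 2: the energy and the $L^3$ norm.}
By \eqref{eta}, condition \eqref{small} holds. Lemma \ref{energy}(iii) and \eqref{basic} give $\cE(t)\lesssim\eps+E^2$. The Littlewood--Paley inequality gives
\[
t\|z\|_3^2\lesssim\sum_\lambda t\|z_\lambda\|_3^2\le\sum_\lambda t\|z_\lambda\|_2\|z_\lambda\|_6\lesssim\|b\|_{\ell^2}^2+\cE(t)^2 .
\]
Here we used \eqref{low} for $\lambda_0<\lambda<1$, Lemma \ref{KS} for $\lambda\ge1$, and $t\lambda_0\le1$ for $\lambda=\lambda_0$. Thus $\cZ(T')\lesssim B+\eps+\eta E$, and it remains to bound $B$. We also note that \eqref{force}, \eqref{eta} and \eqref{V1} imply
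\begin{equation}\label{high}
\|w_\lambda\|_V\lesssim\la^{\frac43}E .
\end{equation}

\medskip\noindent\emph{Step 3: the bound for $B$.}
Let $\mu\le1$. We have $w(0)=(z_0,\dv(xz_0)-3z_0,-\curl(xz_0))$, and Hardy's inequality gives $\|z_0\|_{\dot H^{-1}}\lesssim\|xz_0\|_2$. Hence $\|w_\mu(0)\|_2\lesssim\mu\eps$, and the datum contributes $O(\eps)$ to $B$.

By \eqref{NLS} and \eqref{lin}, $(\partial_t-i\Delta)w=F_2+F_3$. Each component of $F_2$ is a linear combination of products $\partial^\alpha z\,\partial^\gamma W$. Here $W$ is a component of $w$, $|\alpha|+|\gamma|\le2$, and either factor may be conjugated. The remainder is
\[
F_3=ia_2(\ell)\Delta w+O\big(|\ell|(|\ell|+|\Delta z|)|w|\big),\qquad a_2(\ell)=a(\ell)-1-a'(0)\ell .
\]
Since $a_2\Delta w=\Delta(a_2w)-2\dv(w\nabla a_2)+w\Delta a_2$, Bernstein's inequality from $L^{3/2}$ to $L^2$ gives
\[
\|\Pi_\mu F_3\|_{L^1L^2}\lesssim\mu^{\frac12}\|z\|_{L^1W^{2,\infty}}\|z\|_{L^\infty W^{1,6}}\|w\|_{L^\infty L^2}\lesssim\mu^{\frac12}E^2 .
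\]
So $F_3$ contributes $O(E^2)$ to $B_\mu$. In $F_2$ we write $W=\sum_\lambda W_\lambda$ and distinguish three ranges.

\begin{itemize}
\item Let $\lambda\le8\mu$. By \eqref{V1} and \eqref{eta}, these terms contribute to $B_\mu$ at most
\[
C\eta\sum_{\lambda\le8\mu}(\lambda/\mu)^{\frac12}\,\lambda^{-\frac12}\|w_\lambda\|_{L^\infty L^2}.
\]
By Young's inequality, the $\ell^2$ norm of this over $\mu\le1$ is $O(\eta E)$.

\item Let $16\mu\le\lambda\le\frac18$. The output has frequency at most $2\mu$, so $z$ may be replaced by $\sum_{\lambda/4\le\nu\le4\lambda}z_\nu$. By \eqref{low}, Lemma \ref{hh} applies with $A_0=A_1=C\lambda^{1/2}\sum_{\lambda/4\le\nu\le4\lambda}b_\nu$. The contribution to $B_\mu$ is at most
\[
C\sum_{16\mu\le\lambda\le1/8}\ \sum_{\lambda/4\le\nu\le4\lambda}b_\nu B_\lambda\lesssim E^2 .
\]

\item Let $\lambda\ge16\mu$ and $\lambda>\frac18$. We make the same replacement. By the $H^{10}$ bound and Lemma \ref{KS}, we may take $A_1=C\lambda^{|\alpha|}E$ and $A_0=\la^{-10}A_1$. By Lemma \ref{hh} and \eqref{high}, the contribution to $B_\mu$ is at most
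\[
CE^2\sum_{\lambda>1/8}\lambda^{2-1-\frac53+\frac{16}{27}}=CE^2\sum_{\lambda>1/8}\lambda^{-\frac2{27}}\lesssim E^2 .
\]
\end{itemize}
There are $N+1$ values of $\mu$. Hence $B\lesssim\eps+\eta E+N^{1/2}E^2\lesssim\eps+\eta E$, which proves \eqref{claim}.

\medskip
To conclude, note that $\cZ(0)\lesssim\eps$. The function $\cZ$ is continuous, because $z$ is continuous in $X$ and each $e^{-it\Delta}w_\lambda$ is $C^1$ in $L^2$. Take $E=K\eps$ with $K$ large and fixed. Let $N$ be the integer part of $(\eta_0/E)^2$, with $\eta_0$ small and fixed; then $N\ge10$ for small $\eps$. Now \eqref{claim} improves $\cZ\le E$ to $\cZ\le E/2$. By continuity and Lemma \ref{local}, the solution exists on $[0,2^N]$ with $\cZ\le K\eps$, and $2^N\ge\exp(c\eps^{-2})$. Time reversal gives the result for negative times.\qed

\end{document}
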